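\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Spread-Out Plaquette Percolation]{Spread-Out Plaquette Percolation: Sharp Thresholds and Giant Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a spread-out version of plaquette percolation, in which every set of $i$-plaquettes in a window of radius $L$ is available as an $i$-cell and is included independently with probability $p$. For large $L$, we show that long cycles appear and long cocycles disappear at a single value $p_c$. As a consequence, for every $2\le i\le d-1$ and every coefficient field, the threshold for $i$-dimensional giant cycles on the $d$-torus converges to $p_c$, and the probability that a large $(i-1)$-cycle bounds passes from an area law to a perimeter law at the same point. This proves the spread-out analogue of a conjecture of Duncan, Kahle, and Schweinhart, and rules out an intermediate phase for a system of independent random surfaces in four dimensions.
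\end{abstract}

\maketitle

\section{Introduction}

Plaquette percolation is the random complex obtained from the $(i-1)$-skeleton of $\Z^d$ by adding each $i$-dimensional unit cube independently with probability $p$. Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo \cite{ACCFR} studied the probability that a large loop bounds a surface in it. Together with \cite{GM}, their work shows that for $i=2$ and $d=3$ this probability passes from an area law to a perimeter law at a single value of $p$. They singled out surfaces in four dimensions as the next case, where one must decide whether there is an intermediate phase. Duncan and Schweinhart \cite{DS} extended their theorem to $i=d-1$. Both proofs use that the dual model is bond percolation. For $2\le i\le d-2$ neither the model nor its dual is a model of paths, and the question is open.

On a torus, the corresponding transition is homological percolation, introduced by Bobrowski and Skraba \cite{BS}. A \textbf{giant cycle} is an $i$-cycle of the random complex that is non-zero in the homology of the torus. We write $A$ for the event that there is one, and $S$ for the event that giant cycles span that homology. Duncan, Kahle, and Schweinhart \cite{DKS} proved, in characteristic other than $2$, that $A$ and $S$ share a sharp threshold, which may depend on the size of the torus. They showed that it converges when $i$ is $1$, $d/2$, or $d-1$, and conjectured that it converges for every $i$. The analogous conjecture for continuum percolation is in \cite{BS}. Schweinhart and Shuman \cite{SS} recently proved the case $d=2i$ for Voronoi percolation. For $d=2i$ the limit is identified by self-duality, and the argument does not yield an area law or a perimeter law.

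We answer both questions, in every dimension, for a spread-out model. Fix a field $\F$ and integers $2\le i\le d-1$ and $L\ge2$. Distances are measured in the sup norm. For $y\in\Z^d$ and a set $I$ of $i$ coordinates, the plaquette $y+[0,1]^I$ is \textbf{based} at $y$. The \textbf{window} of $x\in\Z^d$ consists of the $w=\binom di(2L+1)^d$ plaquettes based within distance $L$ of $x$. A \textbf{patch} is a pair $(x,\tau)$, where $\tau$ is a subset of the window of the \textbf{center} $x$. We view it as the $i$-chain $\sum_{\sigma\in\tau}\sigma$.

\begin{definition}[Spread-out plaquette percolation]
Declare each patch open independently with probability $p$. The complex $P$ is obtained from the $(i-1)$-skeleton of $\Z^d$, or of the torus $\T^d_N=\mathbb R^d/N\Z^d$, by attaching an $i$-cell along the boundary of each open patch.
\end{definition}

Ordinary plaquette percolation is what remains if single plaquettes are the only patches. We set
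\[\lambda=2^wp,\qquad \beta=\binom{d-1}{i-1},\]
so that $\lambda$ is the expected number of open patches with a given center.

Our main technical result is a local description of the two phases. Let $\Lambda_r=[-rL,rL)^d\cap\Z^d$. We let $Z_r$ be the set of centers of the patches that occur in some linear combination of open patches centered in $\Lambda_r$ whose boundary lies within distance $L+1$ of $\Lambda_r^c$. We let $G_r$ be the set of base points of the plaquettes whose boundary is not the boundary of any combination of open patches centered in $\Lambda_r$. Thus $Z_r$ carries the cycles under the most favorable boundary conditions, and $G_r$ does the same for the cocycles that vanish on the open patches. Two points are \textbf{adjacent} if their distance is at most $3L$, and connectedness of subsets of $\Z^d$ always refers to this relation. A set is \textbf{$R$-long} if it has a connected subset in $\Lambda_R$ of diameter at least $RL/4$.

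\begin{theorem}\label{thm:technical}
There are constants $L_0,C_0$ depending only on $d$ such that, for every $L\ge L_0$ and every field $\F$, there is a $p_c\in(0,1)$ with $|2^wp_c-\beta|\le C_0L^{-1/4}$ and
\[\begin{cases}
\limsup_{R\to\infty}\PP_p(Z_{4R}\text{ is $R$-long})\le C_0L^{-1/4} & p<p_c\\
\limsup_{R\to\infty}\PP_p(G_{4R}\text{ is $R$-long})\le C_0L^{-1/4} & p>p_c.
\end{cases}\]
\end{theorem}

The point is that the two regimes meet exactly, for a fixed $L$. Renormalization then gives convergence of the homological percolation threshold, with bounds of the optimal exponential order. In the next two theorems, $L$ is any integer larger than a constant depending only on $d$, the field is arbitrary, and $c,C>0$ may depend on $p$, $L$, $d$, and $\F$.

\begin{theorem}\label{thm:torus}
On $\T_N^d$, for all large $N$,
\[\begin{cases}
e^{-CN^{i}}\le \PP_p(A)\le e^{-cN^{i}} & 0<p<p_c\\
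e^{-CN^{d-i}}\le 1-\PP_p(S)\le e^{-cN^{d-i}} & p_c<p<1.
\end{cases}\]
\end{theorem}

Let $\gamma_n$ be the boundary of $[0,n]^i\times\{0\}^{d-i}$, and let $\mathcal V_n$ be the event that $\gamma_n$ is null-homologous in $P$.

\begin{theorem}\label{thm:area}
On $\Z^d$, for all large $n$,
\[\begin{cases}
e^{-Cn^{i}}\le \PP_p(\mathcal V_n)\le e^{-cn^{i}} & 0<p<p_c\\
e^{-Cn^{i-1}}\le \PP_p(\mathcal V_n)\le e^{-cn^{i-1}} & p_c<p<1.
\end{cases}\]
\end{theorem}

To our knowledge, Theorem~\ref{thm:torus} is the first convergence result for an independent model outside the degrees $1$, $d/2$, and $d-1$, and Theorem~\ref{thm:area} is the first sharp transition of its kind for an independent model with $2\le i\le d-2$. Such a transition was known for Potts lattice gauge theory on $\Z^4$ with many states \cite{LMR}. A large range plays a familiar role here, as in \cite{HS,LMP}, but the model above is introduced in this paper. A typical patch contains about half of its window, and the proof depends on this. We do not settle the conjectures for ordinary plaquettes or for Voronoi percolation.

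We never glue surfaces together. Instead, we show that the transition is discontinuous (Proposition~\ref{prop:dichotomy}), as the appearance of the giant shadow is for Linial--Meshulam complexes \cite{LP}. We choose a basis for the space of $(i-1)$-boundaries greedily and in a translation invariant way. The density of this basis is $\beta$ for every $p$, and this forces the number of basis elements in any set to have Gaussian fluctuations. On the other hand, a region enclosed by an interface between the phases holds too many or too few basis elements, by an amount proportional to its surface area. For $d\ge3$, these two facts are incompatible with long interfaces.

Comparing volume fluctuations with surface area is the Imry--Ma argument \cite{IM}. We use the coarse graining of Chalker \cite{Chalker} and Fisher, Fr\"ohlich, and Spencer \cite{FFS}, which is also an ingredient of the work of Ding and Zhuang \cite{DZ} on the random field Ising model. The greedy basis takes the place of the spin-flip symmetry in \cite{DZ}; it is a variant of the minimal spanning acycle \cite{HiS,STY}. Imry--Ma heuristics were applied to erasure thresholds of local random codes in \cite{GKHJF}. Our rank estimates refine Odlyzko's bound for a random $0/1$ vector to lie in a subspace \cite{Odlyzko}, and Proposition~\ref{prop:density} imitates De Giorgi's density estimate for minimal surfaces.

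\section{Background}

Until Section~\ref{sec:homological}, we work on $\Z^d$, the constants $c,C>0$ depend only on $d$, and $L$ is large in terms of $d$.

\subsection{Patches and homology}
The $(i-1)$-skeleton of a cube is $(i-2)$-connected. By the Hurewicz theorem, the boundary of a patch is therefore represented by a map from a sphere into the skeleton of a cube around its window. We attach the cell along this map and send the cell into that cube, which gives a map from $P$ to the ambient space. The choices made do not affect homology. The group $H_i(P;\F)$ is the space of \textbf{relations}, meaning finite combinations of open patches with zero boundary. On the torus, the map $H_i(P;\F)\to H_i(\T^d_N;\F)$ sends a relation to the class of the corresponding chain of plaquettes. The events $A$ and $S$ say that this map is non-zero and surjective, respectively.

The boundary of a patch lies within distance $L+1$ of its center. In particular, \emph{patches with non-adjacent centers have boundaries with disjoint supports.}

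For $Y\subset\Z^d$, let $Y^+$ be the set of points within distance $L$ of $Y$, write $x^+=\{x\}^+$, and let $Y^-=\{x:x^+\subset Y\}$. Thus $(Y^-)^c=(Y^c)^+$. Let $\bd Y$ be the set of points of $Y$ that have a nearest neighbor outside $Y$.

Let $V$ be the space of boundaries of finite $i$-chains. We use three kinds of subspaces.
\begin{enumerate}
\item $\spn Y$ is spanned by the boundaries of the plaquettes based in $Y$.
\item $M_U\subset\spn{U^+}$ is spanned by the boundaries of the open patches centered in $U$, and $M=M_{\Z^d}$.
\item $I(U)=\spn{U^+}\cap\spn{(U^c)^+}$.
\end{enumerate}
We write $\dim(E\mid F)=\dim\big((E+F)/F\big)$. Finally, let $G=\bigcap_rG_r$, so that $x\in G^+$ if and only if $\spn{x^+}\not\subset M$. Let $Z^0_r\subset Z_r$ be the set of centers of the patches that occur in a relation among open patches centered in $\Lambda_r$.

\begin{lemma}\label{lem:rank}
For finite $Y$ we have $\dim\spn Y\ge\beta|Y|$ and $\dim(V\mid\spn{Y^c})\le\beta|Y|$. For any $U$, the space $I(U)=I(U^c)$ is contained in $\spn{(\bd U)^+}$.
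\end{lemma}

\begin{proof}
Call a plaquette vertical if it contains the direction $e_1$. There are $\beta$ of these based at each point. Their boundaries are independent, since the top face of a highest plaquette in a combination is not cancelled. If $\sigma$ is not vertical, then $\partial\sigma$ and $\partial(\sigma+e_1)$ differ by boundaries of vertical plaquettes. Iterating, we see that $V$ is spanned by $\spn{Y^c}$ and the vertical plaquettes based in $Y$.

Suppose $\partial a=\partial b$, where $a$ is based in $U^+$ and $b$ in $(U^c)^+$. Then $a-b=\partial f_1+\partial f_2$, where $f_1,f_2$ are $(i+1)$-chains based in $U$ and $U^c$. The chain $a-\partial f_1=b+\partial f_2$ has boundary $\partial a$ and is based in $U^+\cap(U^c)^+$. If $y$ is in this intersection, the cube $y^+$ meets both $U$ and $U^c$, so it meets $\bd U$.
\end{proof}

\subsection{Droplets}
A \textbf{block} is a set $Lz+\{0,\dots,L-1\}^d$ with $z\in\Z^d$, and $z$ is its index. Each block splits into $L^{d-1}$ \textbf{segments} of $L$ points in the direction $e_1$. The \textbf{collar} of a set $U$ consists of the points of $U$ adjacent to $U^c$ and the points of $U^c$ adjacent to $U$. Let $\Gamma(U)$ be the set of blocks meeting the collar, and let $n(U)=|\Gamma(U)|$.

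\begin{definition}[Droplet and hull]
A \textbf{droplet} is a non-empty finite set $U$ such that $U$ and $U^c$ are connected and the indicator of $U$ changes at most twice along each segment. The \textbf{hull} of a finite connected set $D$ is the complement of the infinite component of $D^c$.
\end{definition}

We use two standard isoperimetric inequalities for a set $J\subset\Z^d$ and its nearest neighbor boundary edges. If $J$ is finite, it has at least $|J|^{1-1/d}$ of them. A box $\mathcal B$ with sides at most $s$ contains at least $cs^{-1}\min\{|\mathcal B\cap J|,|\mathcal B\setminus J|\}$ of them.

\begin{lemma}\label{lem:droplet}
Let $U$ be a droplet with $n(U)=n$.
\begin{enumerate}[label=(\alph*)]
\item Starting from any of its blocks, $\Gamma(U)$ can be traversed in $2n$ steps, each changing the index by at most $3$. Moreover $\diam U\le CnL$, and $U$ meets at most $Cn^{d/(d-1)}$ blocks.
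\item At most $\exp(CnL^{d-1}\log L)$ such droplets have a given block in $\Gamma(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma 1]{Timar}, if the cycle space of a graph is generated by triangles and a minimal cutset is split into two non-empty classes, then some triangle contains an edge of each class. This applies to the edges between $U$ and $U^c$ in the adjacency graph, so the collar is connected. This gives the walk and the bound on the diameter. Let $J$ be the set of indices of the blocks meeting $U$. Each boundary edge of $J$ starts in $\Gamma(U)$, so there are at most $2dn$ of them, and the first isoperimetric inequality completes (a).

For (b), there are at most $C^n$ choices for $\Gamma(U)$, and at most $CL^2$ for the trace of $U$ on each segment of its blocks. These determine the nearest neighbor boundary edges of $U$, and hence $U$.
\end{proof}

\begin{lemma}\label{lem:hull}
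Let $U$ be the hull of a finite component $D$ of a set $\DD\subset\Z^d$.
\begin{enumerate}[label=(\alph*)]
\item The collar points in $U$ belong to $D$, and those outside $U$ do not belong to $\DD$. Hulls of distinct components are nested or disjoint.
\item If $\DD^c=Y^+$ for some $Y$, then $U$ is a droplet and $|U^+\setminus U|\ge cL^dn(U)$.
\item If $\DD=Y^+$ for some $Y$, then $U$ is a droplet and $|U\setminus U^-|\ge cL^dn(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $D^c$ adjacent to $U^c$ lies in $U^c$, and a point of $\DD$ adjacent to $D$ lies in $D$. This proves the first claim. Let $D'$ be another finite component, with hull $U'$. If $D'\subset U$, then $U^c$ is an infinite connected set avoiding $D'$, so $U'\subset U$. If neither component lies in the hull of the other, then $U$ is connected, avoids $D'$, and is not contained in $U'$, so it is disjoint from $U'$.

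By (a), the indicator of $U$ changes along a segment only where that of $\DD$ does. Every run of $Y^+$ along a line has more than $L$ points, so this happens at most twice. Each block of $\Gamma(U)$ is within distance $3L$ of a pair of nearest neighbors $u\in U$, $u'\notin U$. In case (b), $u'$ lies in a cube $y^+\subset\DD^c$, which is contained in $U^c$. At least $L^d$ points of this cube are within distance $L-1$ of $u'$, and they belong to $U^+\setminus U$. Each point is obtained from at most $C$ blocks. In case (c), argue in the same way with a cube $y^+\subset D$ containing $u$.
\end{proof}

\subsection{Probabilistic tools}
The next lemma bounds an exponential moment by a mean at nearby parameters.

\begin{lemma}\label{lem:moment}
Let $f$ be a function of finitely many independent Bernoulli$(p)$ bits, each of which is labelled positive or negative. Suppose that switching on a positive bit changes $f$ by an amount in $[0,1]$, and switching on a negative bit changes it by an amount in $[-1,0]$. For $s>0$ let $p_+=p(e^s-1)/s$ and $p_-=p(1-e^{-s})/s$, and assume $p_+\le1$. Then
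\[\E_p e^{sf}\le\exp(s\,\E_*f),\]
where under $\E_*$ the positive bits have parameter $p_+$ and the negative bits $p_-$.
\end{lemma}

\begin{proof}
For one bit, let $a=f(1)-f(0)$. Then $\log\E_pe^{sf}\le sf(0)+p(e^{sa}-1)$. By convexity, the last term is at most $sp_+a$ if $a\in[0,1]$ and at most $sp_-a$ if $a\in[-1,0]$. In general, integrate out one bit at a time. Averaging over a bit preserves the hypothesis on the others.
\end{proof}

We also use the following form of Hoeffding's inequality. Suppose that trials are performed one after another, and each succeeds with conditional probability at least $1/2$. Then
\begin{equation}\label{eq:coins}
\PP(\text{at least $m$ trials take place and at most $m/4$ succeed})\le e^{-m/8}.
\end{equation}

\subsection{Paper outline}
In Section~\ref{sec:bad} we define bad droplets and show that they are rare. In Section~\ref{sec:good} we show, deterministically, that a good droplet can bound a phase only with help from the boundary of the box. We construct $p_c$ and prove Theorem~\ref{thm:technical} in Section~\ref{sec:critical}. Theorems~\ref{thm:torus} and~\ref{thm:area} follow in Section~\ref{sec:homological}.

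\section{Asymptotics of bad droplets}\label{sec:bad}

In this section we assume $\lambda\le2\beta$. Our tolerance per block is
\[t=L^{d-1/4}.\]
It is much smaller than the surface term $L^d$ of Lemma~\ref{lem:hull} and much larger than the entropy $L^{d-1}\log L$ of Lemma~\ref{lem:droplet}.

\subsection{A stationary basis}
Form a list consisting of all open patches, ordered lexicographically by center, followed by all plaquettes, ordered lexicographically by base point. Break ties in a translation invariant way. An item is \textbf{kept} if its boundary is not in the span of the boundaries of the earlier items. For finite $U$, let $X_1(U)$ be the number of kept patches centered in $U$ and $X_2(U)$ the number of kept plaquettes based in $U$. Set
\[X=X_1+X_2,\qquad \xi(U)=X(U)-\beta|U|.\]
The boundaries of the kept items are independent. By induction along the finitely many items located in $U$, each discarded one is in the span of earlier kept items in $U$ and earlier items outside $U$. Therefore
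\begin{align}
\dim(M_U\mid M_{U^c})&\le X_1(U)\le\dim M_U,\label{eq:X1}\\
\dim(V\mid M+\spn{U^c})&\le X_2(U)\le\dim(\spn U\mid M).\label{eq:X2}
\end{align}

\begin{lemma}\label{lem:conc}
For every finite $U$ and every $p\in[0,1]$, we have $\E_pX(U)=\beta|U|$. If $\lambda\le2\beta$, then for $a>0$
\[\PP_p(|\xi(U)|\ge a)\le2\exp\big(-c\min\{a^2/|U|,\,a\}\big).\]
\end{lemma}

\begin{proof}
Since $M_{U^c}$ and $\spn{U^c}$ are contained in $\spn{(U^c)^+}$, the bounds \eqref{eq:X1} and \eqref{eq:X2} give
\[\dim(V\mid\spn{(U^c)^+})\le X(U)\le\dim\spn{U^+}.\]
By Lemma~\ref{lem:rank}, $\beta|U|$ lies between the same two numbers. They differ by $\dim I(U)$, which is $o(|U|)$ for large cubes. As $X$ is additive and stationary, its mean is $\beta|U|$ for every $U$.

Now open one more patch $e$. Discarded items stay discarded, and nothing changes if $e$ is discarded. If a kept item becomes discarded, then $\partial e$ was already in the span of that item and the earlier ones, so no later item is affected. Hence $X(U)$ changes by $0$ or $1$ if $e$ is centered in $U$, and by $0$ or $-1$ otherwise.

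We apply Lemma~\ref{lem:moment} to $f=X(U)$, with the $2^w|U|$ patches centered in $U$ as the positive bits. To reduce to finitely many bits, close all patches centered outside $\Lambda_r$ and let $r\to\infty$. The resulting functions converge to $f$ pointwise and boundedly, because a linear dependence involves finitely many items. Changing the parameter of the positive bits from $p_+$ to $p_-$ lowers the mean by at most $(p_+-p_-)2^w|U|$. Thus, for $0<s\le1$,
\[s\,\E_*f\le s\,\E_{p_-}f+\lambda|U|(e^s+e^{-s}-2)\le s\beta|U|+2\lambda|U|s^2.\]
So $\E_pe^{s\xi(U)}\le e^{4\beta|U|s^2}$. The same argument for $-f$, with the labels exchanged, gives this bound for $-\xi(U)$. Markov's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:chain}
Fix a block $B$ and $n\ge1$. With probability at least $1-\exp(-cL^{d-1/2}n^{1/3})$, every droplet $U$ with $B\in\Gamma(U)$ and $n(U)=n$ satisfies $|\xi(U)|<tn$.
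\end{proposition}

\begin{proof}
We follow \cite{FFS}. Identify a union of blocks with its set of indices. Let $J_0$ be the union of the blocks meeting $U$, which has at most $2dn$ boundary edges. Let $J_k$ be the union of the dyadic cubes of indices, of side $2^k$, that are at least half filled by $J_0$.

The set $J_0\setminus U$ lies in the blocks of $\Gamma(U)$, so it has at most $nL^d$ points. By Lemmas~\ref{lem:droplet} and~\ref{lem:conc}, we have $|\xi(J_0\setminus U)|<tn/2$ for all $U$, except with probability $\exp(-cL^{d-1/2}n)$.

Apply the second isoperimetric inequality to each dyadic cube and to each pair of cubes sharing a face. It shows that $J_k\triangle J_{k+1}$ has at most $C2^kn$ blocks, and that $J_k$ has at most $n_k=Cn2^{-k(d-1)}$ boundary faces of side $2^k$. In particular, $J_k$ is empty once $n_k<1$. Each of these faces belongs to a dyadic cube containing a block of $\Gamma(U)$. List one such block per face, in the order of the walk from $B$ in Lemma~\ref{lem:droplet}. The successive displacements have total $\ell^1$-length at most $6dn$. A finite union of cubes is determined by its boundary faces, so for $n_k\ge1$ the number of possible $J_k$ is at most
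\[\sum_{j\le n_k}(2d)^j\,2^{dj}\binom{6dn+dj}{dj}\le\exp\big(C(k+1)n_k\big).\]
As $d\ge3$, there are at most $\exp(C(k+1)4^{-k}n)$ possible pairs $(J_k,J_{k+1})$. For each pair, Lemma~\ref{lem:conc} applied to the two set differences gives
\[\PP\Big(|\xi(J_k)-\xi(J_{k+1})|\ge\frac{tn}{4(k+1)^2}\Big)\le4\exp\Big(-\frac{cL^{d-1/2}n}{2^k(k+1)^4}\Big).\]
For large $L$ this absorbs the number of pairs. Only the $k$ with $2^k\le Cn^{1/2}$ occur, and for these $n2^{-k}(k+1)^{-4}\ge cn^{1/3}$. The result follows by summing over $k$, since $\sum_k(k+1)^{-2}<2$.
\end{proof}

\subsection{Ranks near an interface}
The next two lemmas are dual to each other. The first says that the windows of redundant patches are almost entirely spanned. The second says that there is little redundancy in windows that are not spanned.

\begin{lemma}\label{lem:cyclic}
Fix a set $U$, a subspace $W\subset V$, and $n$ blocks. Call an open patch centered in $U$ redundant if its boundary is in the span of $W$ and the boundaries of the other open patches centered in $U$. Let $Y$ be the set of centers of redundant patches in the given blocks. Then
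\[\PP\big(\dim(\spn{Y^+}\mid M_U+W)\ge tn\big)\le e^{-ctn}.\]
\end{lemma}

\begin{proof}
Keeping only the first and last point of $Y$ on each segment does not change $Y^+$. This leaves a set $\{x_1,\dots,x_k\}$ with $k\le2nL^{d-1}$, for which there are at most $\exp(CnL^{d-1}\log L)$ choices. Fix one.

Take a union bound over the redundant patches $(x_j,\tau_j)$. Conditioning them to be open amounts to adding them to an unconditioned configuration. Let $H$ be the space $M_U+W$ of that configuration, and let $m=\lceil tn\rceil$. The total weight of the choices of $\tau_1,\dots,\tau_k$ is $\lambda^k\le(2\beta)^k$. It therefore suffices to fix $H$ with $\dim(\sum_j\spn{x_j^+}\mid H)\ge m$, take the $\tau_j$ independent and uniform, and show that the following event has probability at most $e^{-m/8}$: for each $j$, some $u\in\F^k$ with $u_j\ne0$ satisfies $\sum_lu_l\,\partial\tau_l\in H$.

Choose plaquettes $\sigma_1,\dots,\sigma_m$ whose boundaries are independent modulo $H$, with $\sigma_a$ in the window of $x_{j(a)}$. Choose linear functionals $f_a$ on $V$ that vanish on $H$ and satisfy $f_a(\partial\sigma_b)=\mathbf 1_{a=b}$. Let $\varepsilon_a$ indicate whether $\sigma_a\in\tau_{j(a)}$, and condition on all the other bits that define the $\tau_j$. Then
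\[f_a\Big(\sum_lu_l\,\partial\tau_l\Big)=\rho_a(u)+\varepsilon_au_{j(a)}\]
for a fixed linear form $\rho_a$. Let $K_a\subset\F^k$ be the common kernel of the first $a$ of these forms, and reveal the $\varepsilon_a$ in order. If $K_{a-1}$ contains a vector with $u_{j(a)}\ne0$, then $K_a\ne K_{a-1}$ for at least one value of $\varepsilon_a$. On our event, this hypothesis holds at all $m$ steps. But the dimension drops at most $k\le m/4$ times, so \eqref{eq:coins} applies.
\end{proof}

\begin{lemma}\label{lem:unspanned}
Fix a set $T$, a subspace $W\subset V$, and a subset $K\subset T$ contained in $n$ blocks. Let $\nu$ be the dimension of the space of combinations of open patches centered in $K$ whose boundary lies in $M_{T\setminus K}+W$. Then
\[\PP\big(\nu\ge tn,\text{ and }\spn{x^+}\not\subset M_T+W\text{ for all }x\in K\big)\le e^{-ctn}.\]
\end{lemma}

\begin{proof}
Call a plaquette a witness if its boundary is not in $M_T+W$. The points of a segment whose windows contain a given plaquette form an initial or a final piece of the segment. So, on our event, two witnesses per segment suffice to give every $x\in K$ a witness $\sigma(x)$ in its window. There are at most $\exp(CnL^{d-1}\log L)$ such lists of plaquettes. Fix one, and let $E$ be the span of their boundaries, so that $\dim E\le2nL^{d-1}$.

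We may generate the open patches at each center by drawing a Poisson number of independent uniform subsets of the window and ignoring repetitions. Condition on these numbers and on the patches centered outside $K$. Starting from $H=M_{T\setminus K}+W$, reveal the draws $(x,\tau)$ with $x\in K$ one at a time, adding each $\partial\tau$ to $H$. At least $\nu$ of the draws have $\partial\tau\in H$ when they are revealed.

Call a draw a trial if $\partial\tau\in H+E$ and $\partial\sigma(x)\notin H$. This does not depend on whether $\sigma(x)\in\tau$, and we reveal that bit last. In a trial, $\partial\tau\notin H$ for at least one value of the bit, and then $\dim(H\cap E)$ increases. This can happen at most $\dim E$ times. If all the listed plaquettes are witnesses, then there are at least $\nu$ trials. Now apply \eqref{eq:coins} and sum over the lists.
\end{proof}

\subsection{Bad droplets}
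For a set $\Gamma'$ of blocks, let $W(\Gamma')$ be the space of elements of $V$ supported within distance $2L$ of those blocks. Its dimension is at most $CL^d|\Gamma'|$. For a set $T$, let $W'(T,\Gamma')$ be the sum of the spaces $\spn{x^+}$ over the points $x\in\bd(T^c)$ that are not in a block of $\Gamma'$. By Lemma~\ref{lem:rank},
\begin{equation}\label{eq:interface}
I(T)\subset W'(T,\Gamma')+W(\Gamma').
\end{equation}

\begin{definition}[Bad droplet and bad block]
A droplet $U$ with $n(U)=n$ is \textbf{bad} if one of the following holds for some $\Gamma'\subset\Gamma(U)$. Otherwise it is \textbf{good}.
\begin{enumerate}[label=(B\arabic*)]
\item $|\xi(U)|\ge tn$.
\item The event of Lemma~\ref{lem:cyclic} occurs for $U$, $W(\Gamma')$, and the blocks $\Gamma(U)$.
\item For $T=U$ or $T=U^c$, with $W'=W'(T,\Gamma')$, we have $\dim(M_T\cap W')\ge tn$, and $\spn{x^+}\not\subset M_T+W'$ for every collar point $x\in T$.
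\end{enumerate}
A block is \textbf{bad} if it meets a bad droplet.
\end{definition}

\begin{proposition}\label{prop:bad}
A given block is bad with probability at most $\delta:=e^{-L/2}$. The probability that a bad droplet of diameter at least $RL/4$ meets $\Lambda_{3R}$ tends to $0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
In (B3), let $K$ be the part of the collar in $T$. The elements of $M_{T\setminus K}$ and of $W'$ have disjoint supports, so the sum of these spaces is direct. Taking the $W'$-component of the boundary maps the space in Lemma~\ref{lem:unspanned} onto $M_T\cap W'$. Hence (B3) implies the event of that lemma.

By Proposition~\ref{prop:chain} and Lemmas~\ref{lem:droplet}(b), \ref{lem:cyclic}, and~\ref{lem:unspanned}, the probability that there is a bad droplet with $n(U)=n$ and a given block in $\Gamma(U)$ is at most $\exp(-Ln^{1/3})$. Both claims follow by summing, since $\diam U\le Cn(U)L$.
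\end{proof}

\section{Topology of good droplets}\label{sec:good}

The results of this section are deterministic.

\subsection{Counting basis elements}

\begin{lemma}\label{lem:flux}
For every finite $U$, with $I=I(U)$,
\begin{align}
\beta|U^+\setminus U|-\xi(U)&\le\big(\dim M_U-X_1(U)\big)+\dim(I\mid M_U),\label{eq:plus}\\
\beta|U\setminus U^-|+\xi(U)&\le\dim(M_U\cap I)+\dim(I\mid M).\label{eq:minus}
\end{align}
Moreover, $\dim M_U-X_1(U)\le\dim(M_U\cap M_{U^c})$.
\end{lemma}

\begin{proof}
Let $E=\spn{(U^c)^+}$. Since $V=\spn{U^+}+E$ and $M_U\subset\spn{U^+}$,
\[q:=\dim(V\mid M_U+E)=\dim(\spn{U^+}\mid M_U+I)=\dim\spn{U^+}-\dim M_U-\dim(I\mid M_U).\]
By \eqref{eq:X2} we have $X_2(U)\ge q$. Together with $\dim\spn{U^+}\ge\beta|U^+|$, this is \eqref{eq:plus}.

In the other direction, $X_2(U)\le\dim(\spn{U^+}\mid M)\le q+\dim(I\mid M)$, and
\[X_1(U)+q\le\dim\spn{U^+}-\dim(I\mid M_U)=\dim(V\mid E)+\dim(M_U\cap I).\]
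Since $\dim(V\mid E)\le\beta|U^-|$, this gives \eqref{eq:minus}. The last claim is \eqref{eq:X1}.
\end{proof}

\begin{proposition}\label{prop:good}
Let $4\le r\le2R$. Let $U$ be the hull of a finite component $D$ of a set $\DD$, and let $s(D)$ be the number of blocks meeting $D\setminus\Lambda_{r-3}$. In each case below, $U$ is a droplet.
\begin{enumerate}[label=(\alph*)]
\item If $\DD=(Z_{4R}^+)^-\cap\Lambda_r$ and $U$ is good, then $n(U)\le Cs(D)$.
\item If $\DD=((Z^0_r)^+)^-$, then every relation among open patches centered in $\Lambda_r$ restricts to a relation on $U$. If $U$ is good, then $\dim M_U-X_1(U)\ge cL^dn(U)$.
\item If $\DD$ is $(G_{4R}\cap\Lambda_r)^+$ or $(G\cap\Lambda_r)^+$ and $U$ is good, then $n(U)\le Cs(D)$.
\item If $\DD=(G^+)^c$, then $U$ is bad.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $n=n(U)$ and $I=I(U)$. Lemma~\ref{lem:hull}(b) applies in cases (a), (b), and (d), and Lemma~\ref{lem:hull}(c) applies in case (c). So $U$ is a droplet. If it is good, the left side of \eqref{eq:plus}, or of \eqref{eq:minus} in case (c), is at least $cL^dn$.

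\emph{Cases (a) and (b).} Let $Z$ be $Z_{4R}$ or $Z_r^0$, and call a combination of open patches admissible if it is of the kind that defines $Z$. In both cases $Z\cap\Lambda_r\subset\DD\subset Z^+$ and $U\subset\Lambda_r$. Let $\Gamma'\subset\Gamma(U)$ consist of the blocks containing a point of $U$ adjacent to $Z\setminus\Lambda_r$, and let $W=W(\Gamma')$. Such points belong to $D\setminus\Lambda_{r-3}$, so $|\Gamma'|\le s(D)$. In case (b), $\Gamma'$ is empty and $W=0$.

Let $z$ be admissible, and let $z_U$ be its part centered in $U$. We claim that $\partial z_U\in W$. A face in the support of $\partial z_U$ is not in the support of $\partial z$. So it is shared by the boundaries of two patches of $z$ with adjacent centers $x\in U$ and $x'\in Z\setminus U$. By Lemma~\ref{lem:hull}(a), $x'\notin\DD$. Thus $x'\notin\Lambda_r$, and $x$ lies in a block of $\Gamma'$. This proves the claim, and with it the first statement of (b). It also shows that every point of $Z\cap U$ is the center of a patch that is redundant in the sense of Lemma~\ref{lem:cyclic}. Let $Y$ be the set of centers in (B2).

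Let $u\in\bd U$. If $u$ is in a block of $\Gamma'$, then $\spn{u^+}\subset W$. Otherwise, recall that $u\in D\subset(Z^+)^-$. Each point of $u^+$ lies in $x^+$ for some $x\in Z$ within distance $2L$ of $u$. This $x$ is in $\Lambda_r$, hence in $D$, and it is a collar point. So $u^+\subset Y^+$. By Lemma~\ref{lem:rank}, $I\subset\spn{Y^+}+W$. If $U$ is good, it follows that
\[\dim(I\mid M_U)\le tn+\dim W.\]
In case (b), \eqref{eq:plus} now gives the result. In case (a), a relation becomes admissible when we drop its patches centered outside $\Lambda_{4R}$, so the claim gives $M_U\cap M_{U^c}\subset W$. Then \eqref{eq:plus} yields $cL^dn\le tn+2\dim W$, and hence $n\le C|\Gamma'|$.

\emph{Case (c).} Let $M'$ be $M_{\Lambda_{4R}}$ or $M$, according to the choice of $\DD$. As $U\subset\Lambda_{r+1}$, we have $M_U\subset M'$. Let $\Gamma'$ consist of the blocks containing a point $x\in\bd(U^c)$ with $x^+\not\subset\Lambda_r$. Such an $x$ has a nearest neighbor in $D\setminus\Lambda_{r-3}$, so $|\Gamma'|\le Cs(D)$. Every other $x\in\bd(U^c)$ satisfies $x\notin\DD$ and $x^+\subset\Lambda_r$, so $\spn{x^+}\subset M'$. Therefore $W'=W'(U,\Gamma')\subset M'$.

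Every collar point $x\in U$ is in $\DD$, so $\spn{x^+}\not\subset M'$. Since (B3) fails, $\dim(M_U\cap W')<tn$. By \eqref{eq:interface},
\[\dim(M_U\cap I)\le tn+\dim W(\Gamma'),\qquad\dim(I\mid M)\le\dim W(\Gamma').\]
Now \eqref{eq:minus} gives $n\le C|\Gamma'|$.

\emph{Case (d).} Suppose that $U$ is good, and take $T=U^c$ and $\Gamma'=\varnothing$. As $\bd U\subset\DD$, we have $I\subset W'=\spn{(\bd U)^+}\subset M$. The collar points outside $U$ are in $G^+$. Since (B3) fails, $\dim(M_{U^c}\cap I)<tn$. This bounds $\dim(M_U\cap M_{U^c})$. It also bounds $\dim(I\mid M_U)$: any $v\in I$ can be written as $v_1+v_2$ with $v_1\in M_U$ and $v_2\in M_{U^c}$, and then $v_2\in I$. So \eqref{eq:plus} gives $cL^dn\le2tn$, which is false for large $L$.
\end{proof}

\subsection{Long sets are dense}

\begin{proposition}\label{prop:density}
Let $R\ge100$, and suppose that no bad droplet of diameter at least $RL/4$ meets $\Lambda_{3R}$. Let $Y$ be $Z_{4R}$ or $G_{4R}$. If $Y$ is $R$-long, then it meets at least $cR^d$ blocks of $\Lambda_{3R}$.
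\end{proposition}

\begin{proof}
Let $Q\subset Y\cap\Lambda_R$ be connected, with diameter at least $RL/4$. For $r=R,R+5,\dots$ up to $2R$, let $D_r$ be the component containing $Q$ of the set $\DD$ in Proposition~\ref{prop:good}(a) or (c). Its hull $U_r\subset\Lambda_{r+1}$ is good and increases with $r$. Let $v_r$ be the number of blocks meeting $U_r$, and let $s_r=s(D_r)$. The blocks counted by $s_r$ lie in $\Lambda_{r+1}\setminus\Lambda_{r-3}$, so they do not meet $U_{r-5}$. By Lemma~\ref{lem:droplet} and Proposition~\ref{prop:good},
\[v_r^{1-1/d}\le Cn(U_r)\le Cs_r\le C(v_r-v_{r-5}).\]
By concavity, $v_r^{1/d}-v_{r-5}^{1/d}\ge c$. Hence $v_r\ge c(r-R)^d$ and $s_r\ge c(r-R)^{d-1}$. Different values of $r$ count different blocks, and all these blocks meet $Y^+$. Summing over $r$ gives the result.
\end{proof}

\section{Construction of the critical point}\label{sec:critical}

Let $B$ be the block containing the origin, and define
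\[\theta_0(p)=\PP_p(B\cap G\ne\varnothing),\quad\theta_1(p)=\PP_p(B\not\subset G^+),\quad\theta_2(p)=\lim_{r\to\infty}\PP_p(B\cap Z_r^0\ne\varnothing).\]
The function $\theta_0$ is decreasing, and $1-\theta_1\le3^d\theta_0$. Thus $\theta_0$ and $\theta_1$ cannot both be at most $\delta=e^{-L/2}$. We first show that one of them always is, so that both must jump.

\begin{proposition}\label{prop:dichotomy}
If $\lambda\le2\beta$, then $\theta_0\le\delta$ or $\theta_1\le\delta$.
\end{proposition}

\begin{proof}
Suppose $\theta_0>\delta$. Call a block marked if it meets $G$ and is not bad. By Proposition~\ref{prop:bad} and ergodicity, marked blocks exist almost surely. Given $\epsilon>0$, choose $k$ so that with probability at least $1-\epsilon$ there is a marked block whose index has norm at most $k$.

Consider the good hulls of the components of $(G\cap\Lambda_R)^+$. A block meets at most one component, so Proposition~\ref{prop:good}(c) shows that their sets $\Gamma(U)$ contain at most $CR^{d-1}$ blocks in total. Let $B'$ be a block, and suppose that the cube of blocks of radius $k$ around $B'$ lies in $\Lambda_R$, contains a marked block, and avoids all these sets $\Gamma(U)$. The marked block meets a good hull $U$, and so $B'\subset U$. The expected fraction of the blocks of $\Lambda_R$ that fail our assumptions is at most $\epsilon+Ck^d/R$.

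Suppose further that $B'$ contains a point $x\notin G^+$. The collar points in $U$ belong to $G^+$, so the component of $x$ in $(G^+)^c$ is contained in $U$ and is finite. By Proposition~\ref{prop:good}(d), $B'$ is bad. Therefore $\theta_1\le\delta+\epsilon+Ck^d/R$. Let $R\to\infty$ and then $\epsilon\to0$.
\end{proof}

A priori, there could still be an interval of $p$ on which both cycles and cocycles are everywhere. The next proposition excludes this.

\begin{proposition}\label{prop:matching}
Suppose $\lambda\le2\beta$. If $\theta_0\le\delta$, then $\lambda\ge\beta-C\delta$. If $\theta_1\le\delta$, then $\lambda\le\beta+2L^{-1/4}$ and $\theta_2\le CL^{-1/4}$.
\end{proposition}

\begin{proof}
By \eqref{eq:X2}, $X_2(B)=0$ unless $B$ meets $G$. So Lemma~\ref{lem:conc} gives $\beta\le\lambda+\binom di\theta_0$, which is the first claim.

Now suppose $\theta_1\le\delta$. Let $\nu(B)$ be the quantity in Lemma~\ref{lem:unspanned} for $T=\Z^d$, $K=B$, and $W=0$. It is the dimension of the space of restrictions of relations to $B$. By that lemma, $\PP(\nu(B)\ge t)\le\delta+e^{-ct}$. Also $\nu(B)$ is at most the number of open patches centered in $B$, whose second moment is at most $CL^{2d}$. By the Cauchy--Schwarz inequality,
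\begin{equation}\label{eq:nu}
\E\,\nu(B)\le2t.
\end{equation}
By \eqref{eq:X1}, at most $\nu(B)$ open patches centered in $B$ are discarded. Hence $\lambda L^d\le\beta L^d+2t$.

To bound $\theta_2$, let $\Lambda=\Lambda_R$, and let $U_1,\dots,U_m\subset\Lambda$ be the maximal sets among the good hulls of components of $((Z_R^0)^+)^-$. They are disjoint. Let $U_0$ be the rest of $\Lambda$. By Proposition~\ref{prop:good}(b), $M_\Lambda$ is the direct sum of $M_{U_0},\dots,M_{U_m}$. As $X_1(U_0)\le\dim M_{U_0}$, the same proposition gives
\[cL^d\sum_{j\ge1}n(U_j)\le\dim M_\Lambda-X_1(\Lambda)\le\dim(M_\Lambda\cap M_{\Lambda^c}).\]
An element of $M_\Lambda\cap M_{\Lambda^c}$ is the boundary of the part of a relation centered in $\Lambda$. It is zero if the relation has no patch centered in the collar of $\Lambda$. So the right side is at most $\sum_{B'\in\Gamma(\Lambda)}\nu(B')$, whose mean is at most $CR^{d-1}t$ by \eqref{eq:nu}.

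Let $F$ be the fraction of the blocks of $\Lambda$ that meet some $U_j$ with $j\ge1$. By Lemma~\ref{lem:droplet}(a),
\[F\le F^{1-1/d}\le CR^{1-d}\sum_{j\ge1}n(U_j),\]
so $\E F\le CL^{-1/4}$. Every block meeting $Z^0_R$ is bad or is counted by $F$. The expected fraction of the blocks of $\Lambda$ that meet $Z_R^0$ tends to $\theta_2$, and so $\theta_2\le\delta+CL^{-1/4}$.
\end{proof}

It remains to compare the two boundary conditions for cycles. The argument is the usual one of comparing a surface term with a volume term, as in \cite{AKN}.

\begin{lemma}\label{lem:wired}
For almost every $p$, we have $\lim_{r\to\infty}\PP_p(B\cap Z_r\ne\varnothing)=\theta_2(p)$.
\end{lemma}

\begin{proof}
For a box $\Lambda$, let $O(\Lambda)$ be the space of elements of $V$ supported within distance $L+1$ of $\Lambda^c$. For a patch $e$ centered in $\Lambda$, consider the event that $\partial e$ is in the span of $O(\Lambda)$ and the boundaries of the other open patches centered in $\Lambda$. It decreases as $\Lambda$ grows. Let $\mathcal W_e$ be its limit, and let $\mathcal F_e\subset\mathcal W_e$ be the event that $\partial e$ is in the span of the boundaries of all the other open patches. It suffices to show that
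\[g(p):=\sum_{e\text{ centered at }0}\PP_p(\mathcal W_e\setminus\mathcal F_e)\]
vanishes almost everywhere.

Consider $\dim(M_\Lambda\cap O(\Lambda))=\dim M_\Lambda-\dim(M_\Lambda\mid O(\Lambda))$ for $\Lambda=\Lambda_r$. Opening a patch $e$ centered in $\Lambda$ never decreases this quantity, and increases it on $\mathcal W_e\setminus\mathcal F_e$. So the derivative of its mean in $p$ is at least $|\Lambda|g(p)$. The quantity is at most $CL^dr^{d-1}$, since elements of $M_\Lambda\cap O(\Lambda)$ are supported near the boundary of $\Lambda$. Thus $\int_0^1g\le C/r$ for every $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Define
\[p_c=\inf\{p:\theta_0(p)\le\delta\}.\]
By Propositions~\ref{prop:dichotomy} and~\ref{prop:matching}, $\beta-C\delta\le2^wp_c\le\beta+2L^{-1/4}$. Moreover, $\theta_2\le CL^{-1/4}$ for $p<p_c$ and $\theta_0\le\delta$ for $p>p_c$.

The event that $Z_{4R}$ is $R$-long is increasing, and the event that $G_{4R}$ is $R$-long is decreasing. By moving $p$ towards $p_c$, we may therefore assume that $\lambda\le2\beta$ and that the conclusion of Lemma~\ref{lem:wired} holds.

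Each block of $\Lambda_{3R}$ is the translate of $B$ by a vector that carries $\Lambda_R$ into $\Lambda_{4R}$. So it meets $Z_{4R}$ with probability at most $\PP_p(B\cap Z_R\ne\varnothing)$, which tends to $\theta_2$. It meets $G_{4R}$ with probability at most $\PP_p(B\cap G_R\ne\varnothing)$, which tends to $\theta_0$. By Propositions~\ref{prop:bad} and~\ref{prop:density} and Markov's inequality, the two upper limits in the theorem are at most $C\theta_2$ and $C\theta_0$.
\end{proof}

\section{Homological percolation in every degree}\label{sec:homological}

\subsection{Renormalization}
Fix $p\ne p_c$. Let $Y$ stand for $Z_{4R}$ if $p<p_c$ and for $G_{4R}$ if $p>p_c$. By Theorem~\ref{thm:technical}, we can fix $R\ge100$ so that $Y$ is $R$-long with probability at most $\epsilon=2C_0L^{-1/4}$. From now on $c$ and $C$ may depend on all parameters except $N$ and $n$.

Partition $\Z^d$, or $\T^d_N$ with $N\ge10RL$, into a grid of boxes with sides between $RL/4$ and $RL/2$, which we call \textbf{tiles}. Choose a point $x$ in each tile, and let $Y(x)$ be the analogue of $Y$ for the box $x+\Lambda_{4R}$. The tile is \textbf{marked} if $Y(x)-x$ is $R$-long. A set of tiles is connected if it is connected through common faces or corners. The tiles meeting a connected set of points form a connected set.

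There are constants $C_1,C_2$ depending only on $d$ such that any $s$ given tiles are all marked with probability at most $\epsilon^{s/C_1}$, and at most $C_2^s$ connected sets of $s$ tiles contain a given tile. We take $L$ so large that $C_2\epsilon^{1/(2C_1)}\le1/e$. Then, for a given tile,
\begin{equation}\label{eq:peierls}
\PP\big(\text{it is in a connected set of at least $s$ tiles, at least half marked}\big)\le2e^{-s}.
\end{equation}

We will use the following observation. Let $Q$ be a connected set of points with $\diam Q\ge RL$, and suppose that $Q$ meets the tile of $x$ and that $Q\cap(x+\Lambda_R)\subset Y(x)$. Then the tile is marked. Indeed, follow a path in $Q$ from a point of the tile until it has moved a distance $RL/4$; this path stays in $x+\Lambda_R$.

\subsection{A sharp transition}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
For a set $I$ of $i$ coordinates and $a\in(\Z/N\Z)^I$, let $f_{I,a}$ be the indicator of the plaquettes in the directions $I$ whose base points have $I$-coordinates $a$. This is a cocycle whose class does not depend on $a$. These classes form the basis of $H^i(\T^d_N;\F)$ dual to the coordinate subtori.

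Let $p<p_c$, and suppose that $A$ occurs. Split a giant cycle according to the components of its set of centers. Each part is a relation, and one of them is giant; call it $z$, and let $Q$ be its set of centers. For some $I$ we have $f_{I,a}(z)\ne0$ for every $a$. So $Q^+$ projects onto $(\Z/N\Z)^I$, and $Q$ meets at least $cN^i$ tiles. The part of $z$ centered in a box $x+\Lambda_{4R}$ has its boundary within distance $L+1$ of the complement of the box. Hence $Q\cap(x+\Lambda_{4R})\subset Y(x)$, and every tile meeting $Q$ is marked. By \eqref{eq:peierls}, $\PP_p(A)\le CN^de^{-cN^i}$.

Let $p>p_c$, and suppose that $S$ fails. Then some $i$-cycle of the torus is not in the span of the open patches and the $i$-boundaries. So there is a cocycle $f$ with non-zero class that vanishes on every open patch. If the base point of a plaquette $\sigma$ is in $x+\Lambda_R$ but not in $Y(x)$, then $\sigma$ differs from a combination of open patches by a boundary, and so $f(\sigma)=0$. Split $f$ according to the components of the set of base points of its support. Each part is a cocycle, since the faces of a cube have adjacent base points. One part, with set of base points $Q$, is non-zero on some coordinate subtorus, and hence on its $N^{d-i}$ translates. So $Q$ meets at least $cN^{d-i}$ tiles, and all of them are marked. By \eqref{eq:peierls}, $1-\PP_p(S)\le CN^de^{-cN^{d-i}}$.

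For the lower bounds, $A$ occurs if each plaquette of a coordinate subtorus is an open patch on its own. The event $S$ fails if no open patch has a window that meets the support of $f_{I,0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Let $\Sigma=[0,n]^i\times\{0\}^{d-i}$, so that $\mathcal V_n=\{\partial\Sigma\in M\}$. This event occurs if each plaquette of $\Sigma$ is an open patch on its own. It requires an open patch centered within distance $L+1$ of every face of $\gamma_n$. These observations give $e^{-Cn^i}\le\PP_p(\mathcal V_n)\le e^{-cn^{i-1}}$ for all $0<p<1$.

Let $p<p_c$, and suppose that $\gamma_n=\partial z$ for a combination $z$ of open patches. A component of the set of centers that does not come within distance $L+1$ of $\gamma_n$ carries a relation, and we discard it. Let $Q$ be the set of remaining centers. As $z-\Sigma$ is a boundary, the support of $z$ projects onto $\Sigma$, and $Q$ meets at least $cn^i$ tiles. Let $\Pi$ be the set of tiles within distance $10RL$ of $\gamma_n$. It is connected and has at most $Cn^{i-1}$ elements. As in the previous proof, every tile outside $\Pi$ that meets $Q$ is marked. For large $n$, the tiles meeting $Q$ together with $\Pi$ form a connected set of at least $cn^i$ tiles, at least half of which are marked. The area law follows from \eqref{eq:peierls}.

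Let $p>p_c$. Since $G\subset Y(x)$ for every $x$, the bound \eqref{eq:peierls} shows that a given point lies in a component of $G$ of diameter at least $s$ with probability at most $Ce^{-cs}$. Let $\mathcal E_y$ be the event that no component $Q$ of $G$ satisfies $\dist(y,Q)\le\diam Q$. It is increasing, and it implies that all components are finite. For large $s_0$, the increasing event that no component of diameter at least $s_0$ violates $\mathcal E_0$ has probability at least $1/2$. No smaller component violates it if every plaquette based within distance $s_0$ of $0$ is an open patch on its own. By the Harris inequality, $\PP_p(\mathcal E_0)>0$, and with probability at least $e^{-Cn^{i-1}}$ the event $\mathcal E_y$ occurs for every vertex $y$ of $\gamma_n$.

We claim that $\mathcal V_n$ then occurs. If not, choose a linear functional $h$ on $V$ that vanishes on $M$ but not on $\gamma_n$. The cocycle $f=h\circ\partial$ is supported on plaquettes based in $G$, and $f(\Sigma)\ne0$. So the part $f_Q$ based in some component $Q$ is a finitely supported cocycle with $f_Q(\Sigma)\ne0$. In particular, $Q$ has a point in the hyperplane $x_d=0$. For large $k$, the cocycle $f_Q$ vanishes on $\Sigma+ke_d$, so it is non-zero on the cylinder $\gamma_n\times[0,k]e_d$. Hence $Q$ contains a point $y+je_d$, where $y$ is a vertex of $\gamma_n$ and $0\le j\le\diam Q$. This contradicts $\mathcal E_y$, and the perimeter law follows.
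\end{proof}

\end{document}
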